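\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieT}{\mathsf{T}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\ba}{{\bm{\alpha}}}
\newcommand{\ua}{{\underline{\bm{\alpha}}}}
\newcommand{\ub}{{\underline{\bm{\beta}}}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{An elementary proof of the decomposition formula for Verlinde sums}
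\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Loizides--Meinrenken
decomposition formula for Verlinde sums. It uses neither Szenes' residue
theorem nor deletion and contraction. The quasi-polynomial behavior of
Verlinde sums, which is an input to the original proof, is obtained along
the way.
\end{abstract}
\maketitle

\section{Introduction}
The simplest Verlinde sum is the sawtooth function
\begin{equation}\label{eq:saw}
V_1(\lambda,\ell)=\sum_{q^\ell=1,\ q\neq 1}\frac{q^\lambda}{1-q^{-1}}
=\Big(\frac{\ell-1}{2}-\lambda\Big)
+\ell\Big\lfloor\frac{\lambda}{\ell}\Big\rfloor,
\qquad (\lambda,\ell)\in\Z\times\N .
\end{equation}
The first term on the right is a polynomial, equal to $V_1$ for
$0\le\lambda<\ell$. The second is a sum of step functions, one for each
multiple of $\ell$, supported on half lines that point away from this
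interval.

Sums of this kind in several variables occur in Verlinde's formula
\cite{Ve}. Szenes \cite{Sz} evaluated them by iterated residues. His theorem
implies that they are quasi-polynomial in $(\lambda,\ell)$ as long as
$\lambda/\ell$ stays in one chamber of a periodic arrangement. Loizides and
Meinrenken \cite[Theorem 4.2]{LM} extended \eqref{eq:saw} to all Verlinde
sums. Their \emph{decomposition formula} has one term for each affine
subspace of the arrangement, namely a quasi-polynomial germ on that subspace
convolved with a partition function. It is modeled on the formula of Boysal
and Vergne \cite{BV} for Bernoulli series, which goes back to Paradan's
formula for partition functions \cite{Pa,SV}.

The proof in \cite{LM} has two parts. A deletion--contraction argument, which
passes to a quotient lattice and twists the roots of unity, shows that the
two sides satisfy the same difference equations. The two sides are then
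compared on a translate of a zonotope. This comparison needs
quasi-polynomiality on regions larger than the chambers, which is deduced
from Szenes' residue theorem.

The purpose of this article is to give a direct proof. We read the formula as
a recursive \emph{definition} of functions $G_\Delta$ standing in place of
the germs, and we show that these functions are quasi-polynomial. For support
reasons they must then be the germs. Their quasi-polynomiality comes from two
identities for the function $\phi(x)=(1-x)^{-1}$, extended by $\phi(1)=0$:
\begin{equation}\label{eq:phi}
(1-x)^2\phi(x)=1-x,\qquad\qquad
\phi(x)\sum_{j=0}^{N-1}x^j=0\quad\text{if }x^N=1 .
\end{equation}
The first controls the dependence on $\lambda$, and the second the dependence
on $\ell$. The contraction terms in \cite{LM} arise because
$(1-x)\phi(x)=1$ fails at $x=1$, and the square in \eqref{eq:phi} removes
them. The existence of the germs need not be known in advance. The only
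theorem we quote is Hilbert's Nullstellensatz.

\bigskip\noindent
{\bf Acknowledgments:} The theorem and most of the notation are taken from
\cite{LM}. The closest earlier argument is that of De Concini, Procesi and
Vergne \cite[Section 3]{DPV} for vector partition functions. They split off
the contributions of subspaces in order of dimension, show that the remainder
satisfies the difference equations of Dahmen and Micchelli \cite{DM}, and
identify it by considering supports. Steps 1, 2 and 4 below, as well as
Remark \ref{rem:zonotope}, adapt their method. Their theorem does not cover
Verlinde sums, which violate its support conditions and depend on the further
variable $\ell$. What we add is the use of squared difference operators and
the averaging argument of Step 3. Lemma \ref{lem:V}(c) extends the
normalization used for rank one in \cite[Example 2.5]{LM}, following Vergne.
Lemma \ref{lem:sum} is a standard fact of Ehrhart theory; similar proofs
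appear in \cite{Be,SW}.

\section{Verlinde sums}

\subsection{Lattices and weights.}
Let $\Lambda\subseteq\Xi$ be lattices of full rank in a real vector space
$\liet$ of dimension $r$, with duals
$\Xi^*\subseteq\Lambda^*\subseteq\liet^*$. For $\ell\in\N=\{1,2,\ldots\}$
put $\lieT_\ell=\ell^{-1}\Xi/\Lambda$. If $t\in\lieT_\ell$ is the class of
$X$, and $\lambda\in\Lambda^*$, we write
$t^\lambda=e^{2\pi\mathrm{i}\pair{\lambda}{X}}$. The characteristic function
of a set or a point $S$ is denoted $\delta_S$.

Fix a list $\ua$ of \emph{augmented weights} $(\alpha_k,u_k)$,
$k=1,\ldots,n$, where $\alpha_k\in\Lambda^*$ and $u_k$ is a root of unity.
Let $\ba$ be the list of the $\alpha_k$. Repetitions are allowed, and $\ba$
need not span $\liet^*$.

\begin{definition}
An \emph{admissible subspace} is a $\Xi^*$-translate of the real span of a
sublist of $\ba$. Let $\calS$ be the set of these subspaces. The
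\emph{chambers} of $\Delta\in\calS$ are the components of the complement in
$\Delta$ of all admissible $\Delta'\subsetneq\Delta$. We put
\[ \widehat\Delta=\{(\lambda,\ell)\in\Lambda^*\times\N\mid
\lambda\in\ell\Delta\}. \]
For any affine subspace $\Delta$, let $\ua_\Delta$ be the sublist of those
$(\alpha_k,u_k)$ with $\alpha_k$ parallel to $\Delta$, and let
$\ua_\Delta^{\mathsf c}=\ua\setminus\ua_\Delta$.
\end{definition}

The weights are rational with respect to $\Xi^*$, so a bounded set meets only
finitely many admissible subspaces.

\subsection{Definition and basic properties.}
With $\phi$ as in the introduction, the \emph{Verlinde sum} is the function
on $\Lambda^*\times\N$ given by
\[ V_\ua(\lambda,\ell)=\sum_{t\in\lieT_\ell}t^\lambda
\prod_{k=1}^n\phi(u_k\,t^{-\alpha_k}). \]
The convention $\phi(1)=0$ omits the terms with vanishing denominator. We
define shift and difference operators on functions $f(\lambda,\ell)$ by
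\[ (z_kf)(\lambda,\ell)=u_k\,f(\lambda-\alpha_k,\ell),\qquad
\nabla_\ub=\prod_{(\alpha_k,u_k)\in\ub}(1-z_k), \]
for sublists $\ub\subseteq\ua$. Given $m\in\N$ with
\begin{equation}\label{eq:m}
u_k^m=1\quad\text{and}\quad m\alpha_k\in\Xi^*\quad\text{for all }k,
\end{equation}
we also define averaging operators
\[ (A_kf)(\lambda,\ell)=\frac{1}{m\ell}\sum_{j=0}^{m\ell-1}
(z_k^jf)(\lambda,\ell). \]
All of these operators commute.

\begin{lemma}\label{lem:V}
For every list $\ua$, the following hold.
\begin{enumerate}
\item[(a)] $V_\ua(\cdot,\ell)$ is supported in $\ell\Xi^*+\spn\ba$. If
$\spn\ba=0$, then $V_\ua(\lambda,\ell)$ is a constant multiple of
$\ell^r\delta_{\ell\Xi^*}(\lambda)$.
\item[(b)] $\nabla_\ub^2\,V_\ua=\nabla_\ub\,V_{\ua\setminus\ub}$ for every
sublist $\ub$.
\item[(c)] $A_kV_\ua=0$ for $k=1,\ldots,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\lieT_\ell$, the operator $z_k$ multiplies the function
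$\lambda\mapsto t^\lambda$ by $x=u_kt^{-\alpha_k}$, and $x^{m\ell}=1$. So (b)
and (c) are the identities \eqref{eq:phi}. For fixed $\ell$, choose a
polynomial $p$ that agrees with $\phi$ on the $m\ell$-th roots of unity. Then
$V_\ua=\prod_kp(z_k)\,V_\emptyset$, and
$V_\emptyset=\ell^r\,\#\lieT_1\,\delta_{\ell\Xi^*}$ by orthogonality of
characters. This gives (a), since $p(z_k)=\phi(u_k)$ when $\alpha_k=0$.
\end{proof}

\section{Partition functions}
Let $\ub\subseteq\ua$, and let $\tau\in\liet$ be \emph{polarizing} for $\ub$,
that is, $\pair{\alpha_k}{\tau}\neq0$ for all weights in $\ub$. The
\emph{generalized partition function} $P_{(\ub,\tau)}\colon\Lambda^*\to\C$
is the convolution, over $(\alpha_k,u_k)\in\ub$, of the functions
\[ \sum_{j\ge0}u_k^j\,\delta_{j\alpha_k}\quad
\text{if }\pair{\alpha_k}{\tau}>0,\qquad\quad
-\sum_{j<0}u_k^j\,\delta_{j\alpha_k}\quad
\text{if }\pair{\alpha_k}{\tau}<0 . \]
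In particular, $P_{(\emptyset,\tau)}=\delta_0$. (The integral in
\cite[Section 3]{LM} takes this form when its integrand is expanded into
geometric series.) Either series is sent to $\delta_0$ by $1-z_k$. Hence, for
$\ub'\subseteq\ub$,
\begin{equation}\label{eq:nablaP}
\nabla_{\ub'}P_{(\ub,\tau)}=P_{(\ub\setminus\ub',\tau)} .
\end{equation}

Suppose that $f$ is supported on $\widehat\Delta$, and that $\tau$ is
orthogonal to $\Delta$. The convolution in the variable $\lambda$ is
\begin{equation}\label{eq:conv}
(f\star P_{(\ub,\tau)})(\lambda,\ell)=\pm\sum_{j}
\Big(\prod_k u_k^{j_k}\Big)\,f\Big(\lambda-\sum_kj_k\alpha_k,\ \ell\Big),
\end{equation}
where $k$ runs over the indices of $\ub$, and $j_k\ge0$ or $j_k<0$ according
to the sign of $\pair{\alpha_k}{\tau}$. For any $\mu\in\Delta$, a nonzero
term satisfies
\begin{equation}\label{eq:half}
\pair{\lambda-\ell\mu}{\tau}=\sum_k|j_k|\,|\pair{\alpha_k}{\tau}|\ \ge\ 0 .
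\end{equation}
In particular, the sum \eqref{eq:conv} is finite. A difference operator
applied to $f\star P_{(\ub,\tau)}$ may therefore be moved onto either factor.

\section{Decomposition formula}
Identify $\liet$ with $\liet^*$ by any inner product. For $\gamma\in\liet^*$
and $\Delta\in\calS$, let $\gamma_\Delta$ be the point of $\Delta$ nearest to
$\gamma$, and let $\tau_\Delta=\gamma_\Delta-\gamma$. We call $\gamma$
\emph{generic} if $\tau_\Delta$ is polarizing for $\ua_\Delta^{\mathsf c}$
for all $\Delta\in\calS$. This excludes countably many affine hyperplanes, so
generic points are dense. It also forces $\gamma_\Delta$ to lie in a chamber
of $\Delta$. Indeed, if $\gamma_\Delta\in\Delta'\subsetneq\Delta$, then
$\tau_{\Delta'}=\tau_\Delta$ is orthogonal to the weights in the nonempty
list $\ua_\Delta\setminus\ua_{\Delta'}$.

Our conventions on quasi-polynomials are in Appendix \ref{app}.

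\begin{theorem}[Decomposition formula]\label{th:main}
Let $\ua$ be a list of augmented weights.
\begin{enumerate}
\item[(a)] \textup{(Szenes)} For every chamber $\frakc$ of
$\Delta\in\calS$, there is a unique function, supported and quasi-polynomial
on $\widehat\Delta$, that equals $V_{\ua_\Delta}(\lambda,\ell)$ whenever
$\lambda\in\ell\frakc$. It is denoted $\Ver_{(\ua_\Delta;\mu)}$, for any
$\mu\in\frakc$.
\item[(b)] \textup{(Loizides--Meinrenken)} For generic $\gamma$,
\[ V_\ua=\sum_{\Delta\in\calS}\Ver_{(\ua_\Delta;\gamma_\Delta)}\star
P_{(\ua_\Delta^{\mathsf c},\tau_\Delta)} \]
on all of $\Lambda^*\times\N$, and the sum is locally finite.
\end{enumerate}
\end{theorem}

The chambers of \cite{LM} are obtained by removing from $\Delta$ all
admissible subspaces of smaller dimension, so each of them lies in one of
ours. Their generic points are generic in our sense. Thus Theorem
\ref{th:main} contains \cite[Theorem 4.2]{LM}.

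\begin{proof}
Fix a generic $\gamma$. Let $f$ be supported on $\widehat\Delta$, and let
$\ub\subseteq\ua_\Delta^{\mathsf c}$. With $\mu=\gamma_\Delta$ and
$\tau=\tau_\Delta$, the inequality \eqref{eq:half} reads
$\pair{\lambda/\ell-\gamma}{\tau_\Delta}\ge|\tau_\Delta|^2$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:far}
(f\star P_{(\ub,\tau_\Delta)})(\lambda,\ell)=0\qquad\text{if}\quad
|\lambda/\ell-\gamma|<|\gamma_\Delta-\gamma| .
\end{equation}
Hence, in each of the sums over admissible subspaces below, only finitely
many terms contribute on a region where $\lambda/\ell$ is bounded.

By recursion on $\dim\Delta$, define functions $R_\Delta$ and $G_\Delta$,
both supported on $\widehat\Delta$, by
\begin{equation}\label{eq:def}
R_\Delta=\sum_{\Delta'\subsetneq\Delta}G_{\Delta'}\star
P_{(\ua_\Delta\setminus\ua_{\Delta'},\tau_{\Delta'})},\qquad
G_\Delta+R_\Delta=\delta_{\widehat\Delta}\,V_{\ua_\Delta}.
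\end{equation}
For a linear subspace $H\subseteq\liet^*$, let $\calS_H$ be the set of
$\Delta\in\calS$ with $\ba_\Delta\subseteq H$. Each of these lies in exactly
one $\Xi^*$-translate of $\spn\ba_H$. Summing \eqref{eq:def} over the
translates and using Lemma \ref{lem:V}(a), we obtain
\begin{equation}\label{eq:H}
V_{\ua_H}=\sum_{\Delta'\in\calS_H}G_{\Delta'}\star
P_{(\ua_H\setminus\ua_{\Delta'},\tau_{\Delta'})}.
\end{equation}
For $H=\liet^*$ this is the formula in (b), with $G_\Delta$ in place of the
germs. It remains to show that $G_\Delta$ is quasi-polynomial on
$\widehat\Delta$ (Steps 1--3), and that it agrees with $V_{\ua_\Delta}$ over
the chamber of $\gamma_\Delta$ (Step 4).

\bigskip\noindent
{\bf Step 1.} Claim: If $\Delta\notin\calS_H$, then
$\nabla^2_{\ua_\Delta\setminus\ua_H}\,G_\Delta=0$.
\medskip

We use induction on $\dim\Delta$; the claim is vacuous for points. Let
$W=\spn\ba_\Delta$ and $\ub=\ua_\Delta\setminus\ua_H$. Replacing $H$ by
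$H\cap W$, we may assume $H\subsetneq W$. By Lemma \ref{lem:V}(b),
\[ \nabla_\ub^2\,V_{\ua_W}=\nabla_\ub\,V_{\ua_H}. \]
Expand both sides by \eqref{eq:H}. The terms indexed by $\Delta'\in\calS_H$
are the same on the two sides, by \eqref{eq:nablaP}. The terms on the left
with $\Delta'\notin\calS_H$ and $\dim\Delta'<\dim W$ vanish by induction,
because $\ub$ contains $\ua_{\Delta'}\setminus\ua_H$. We are left with
$\sum_{\Delta'}\nabla_\ub^2\,G_{\Delta'}=0$, where $\Delta'$ runs over the
$\Xi^*$-translates of $W$. The summands have disjoint supports, so each is
zero.

\medskip
For the next two steps, let $\Gamma=\Lambda^*\cap W$, a direct summand of
$\Lambda^*$. Choose $\mu\in\Delta\cap\Xi^*$, and identify $\widehat\Delta$
with $\Gamma\times\N$ by $(\lambda,\ell)\mapsto(\lambda-\ell\mu,\ell)$. Let
$\calM_{m,d}$ be the space of functions on $\Gamma\times\N$ that, for each
fixed $\ell$, are polynomial of degree $<d$ on every coset of $m\Gamma$.

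\bigskip\noindent
{\bf Step 2.} Claim: $G_\Delta\in\calM_{m,d}$ for some $m$ and $d$.
\medskip

The group algebra $\C[\Gamma]$ acts by convolution, with
$z_k=u_k\delta_{\alpha_k}$. Let $J$ be the annihilator of $G_\Delta$, and let
the character $\chi\colon\Gamma\to\C^\times$ be a zero of $J$. Let $H$ be the
span of those $\alpha_k\in\ba_\Delta$ for which $u_k\chi(\alpha_k)=1$. Then
$\nabla^2_{\ua_\Delta\setminus\ua_H}$ does not vanish at $\chi$, so Step 1
forces $H=W$. Thus $\chi(\alpha_k)=u_k^{-1}$ on a sublist that generates a
subgroup of finite index in $\Gamma$. There are finitely many such $\chi$,
and all have finite order. Let $m$ be a common multiple of these orders that
satisfies \eqref{eq:m}. If $e_1,\ldots,e_s$ is a basis of $\Gamma$, then by
the Nullstellensatz a power of each $1-\delta_{me_i}$ lies in $J$. This
proves the claim.

\bigskip\noindent
{\bf Step 3.} Claim: If $\Delta$ has codimension $c$, then
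$g=\ell^{-c}\,G_\Delta$ is quasi-polynomial on $\widehat\Delta$.
\medskip

For points this is Lemma \ref{lem:V}(a). Suppose that $\dim\Delta>0$, and
that the claim holds in smaller dimensions. Then $\ell^{-c-1}G_{\Delta'}$ is
quasi-polynomial on $\widehat{\Delta'}$ for all $\Delta'\subsetneq\Delta$.
Lemma \ref{lem:sum}, applied to the sums \eqref{eq:conv}, shows that
$\ell^{-c-1}R_\Delta$ is locally piecewise quasi-polynomial.

Take $m,d$ from Step 2, and let $\calQ\subseteq\calM_{m,d}$ be the subspace
of functions that are quasi-polynomial on $\Gamma\times\N$. Let
$(\alpha_k,u_k)\in\ua_\Delta$. By \eqref{eq:def} and Lemma \ref{lem:V}(c), we
have $A_kG_\Delta=-A_kR_\Delta$, that is,
\[ A_kg=-\frac1m\sum_{0\le j<m\ell}z_k^j\,\big(\ell^{-c-1}R_\Delta\big). \]
The left side lies in $\calM_{m,d}$. The right side is locally piecewise
quasi-polynomial, by Lemma \ref{lem:sum} again, since the shifts change
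$\lambda/\ell$ by a bounded amount. Hence $A_kg\in\calQ$ by Lemma
\ref{lem:rigid}.

On $\calM_{m,d}$, the operator $y=z_k^m-1$ satisfies $y^d=0$. Therefore
\[ A_k=\frac1{m\ell}\sum_{a=0}^{m-1}z_k^a\ \sum_{b=0}^{\ell-1}(1+y)^b
=\frac1m\sum_{a=0}^{m-1}z_k^a\ \sum_{i=0}^{d-1}
\frac1\ell\binom{\ell}{i+1}\,y^i . \]
The coefficients in the last expression are polynomials in $\ell$, so $A_k$
preserves $\calQ$. Thus $A_k$ acts on $\calM_{m,d}/\calQ$ and annihilates the
class of $g$, which gives
\[ g\equiv\prod_{(\alpha_k,u_k)\in\ua_\Delta}(1-A_k)^2\,g\pmod{\calQ}. \]
For each fixed $\ell$, the operator $1-A_k$ is a polynomial in $z_k$
divisible by $1-z_k$. So the right side is zero by Step 1 with $H=0$, and
$g\in\calQ$.

\bigskip\noindent
{\bf Step 4.} Claim: If $\gamma_\Delta$ lies in the chamber $\frakc$, then
$G_\Delta=V_{\ua_\Delta}$ whenever $\lambda\in\ell\frakc$.
\medskip

Let $B_\gamma$ be the largest open ball in $\Delta$ that has center
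$\gamma_\Delta$ and lies in $\frakc$. For $x\in B_\gamma$ and
$\Delta'\subsetneq\Delta$ we have
$|x-\gamma_\Delta|<|\gamma_{\Delta'}-\gamma_\Delta|$, and so
$|x-\gamma|<|\gamma_{\Delta'}-\gamma|$ by Pythagoras. By \eqref{eq:far}, it
follows that $R_\Delta=0$ and $G_\Delta=V_{\ua_\Delta}$ for
$\lambda\in\ell B_\gamma$.

Now let $\gamma$ vary over all generic points with $\gamma_\Delta\in\frakc$.
The centers $\gamma_\Delta$ are dense in $\frakc$, so the balls $B_\gamma$
cover $\frakc$. If two of the balls meet, the corresponding quasi-polynomials
$G_\Delta$ agree on an open cone in $\widehat\Delta$, and hence are equal.
Since $\frakc$ is connected, they are all equal, and the claim follows.

\medskip
Every chamber of $\Delta$ contains $\gamma_\Delta$ for some generic $\gamma$.
Steps 3 and 4 therefore prove (a), with
$\Ver_{(\ua_\Delta;\gamma_\Delta)}=G_\Delta$; uniqueness holds because the
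cone over $\frakc$ is open in $\widehat\Delta$. Equation \eqref{eq:H} for
$H=\liet^*$ is then (b).
\end{proof}

\begin{example}
Let $\Lambda=\Xi=\Z$, $\ua=\{(1,1)\}$ and $0<\gamma<1$. Then
$G_{\{\mu\}}=\ell\,\delta_{\ell\mu}$ for $\mu\in\Z$, and
$R_\R=\ell\lfloor\lambda/\ell\rfloor$. With $m=1$, Step 3 computes
\[ A_1G_\R=-\sum_{j=0}^{\ell-1}\Big\lfloor\frac{\lambda-j}{\ell}\Big\rfloor
=\ell-1-\lambda . \]
From $(1-A_1)^2G_\R=0$ we get
$G_\R=(2-A_1)(\ell-1-\lambda)=\frac{\ell-1}{2}-\lambda$, in agreement with
\eqref{eq:saw}. Here $(1-z_1)G_\R=-1$, so the square in Step 1 is necessary.
\end{example}

\begin{remark}\label{rem:zonotope}
The proof also yields the larger regions of quasi-polynomiality in
\cite[Theorem 2.7]{LM}. Let $\lambda=\ell x-\sum_k s_k\alpha_k$, where
$x\in B_\gamma$, $0\le s_k\le1$, and the sum is over $\ba_\Delta$. A nonzero
term \eqref{eq:conv} in the contribution of $\Delta'$ to
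$R_\Delta(\lambda,\ell)$ would give
\[ \ell\,\pair{x-\gamma_{\Delta'}}{\tau_{\Delta'}}
=\sum_{\alpha_k\in\ba_\Delta\setminus\ba_{\Delta'}}
(j_k+s_k)\pair{\alpha_k}{\tau_{\Delta'}}\ \ge\ 0, \]
contradicting $|x-\gamma|<|\gamma_{\Delta'}-\gamma|$. Thus $V_{\ua_\Delta}$
agrees with its germ on all of $\ell\frakc-\sum_k[0,1]\,\alpha_k$.
\end{remark}

\appendix
\section{Functions on lattices}\label{app}

\subsection{Quasi-polynomials.}
A function on a lattice is a \emph{quasi-polynomial} if it is polynomial on
each coset of some sublattice of finite index. It is determined by its values
at the lattice points of any nonempty open cone. A function is
\emph{quasi-polynomial on a subset} if it agrees there with a
quasi-polynomial.

Finitely many rational linear forms divide the lattice into \emph{cells}, on
which each form has a prescribed sign $+$, $0$ or $-$. A function is
\emph{piecewise quasi-polynomial} if, for some choice of forms, it is
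quasi-polynomial on every cell. This property is preserved by sums, products,
and pull-backs under lattice homomorphisms. A function on $\Gamma\times\N$,
where $\Gamma$ is a lattice, is \emph{locally piecewise quasi-polynomial} if
on each region $|\lambda|\le\rho\ell$, $\rho>0$, it agrees with a piecewise
quasi-polynomial function on $\Gamma\times\Z$.

\subsection{Push-forward.}
\begin{lemma}\label{lem:sum}
Let $f$ be piecewise quasi-polynomial on $L\times\Z^s$, where $L$ is a
lattice. If $f(x,\cdot)$ has finite support for each $x$, then $\sum_jf(x,j)$
is piecewise quasi-polynomial on $L$.
\end{lemma}

\begin{proof}
Summing over one coordinate at a time, we may assume $s=1$. Each form
defining the cells of $f$ is either independent of $j$ or a multiple of
$j-a_i(x)$, for a rational linear form $a_i$. Restrict $x$ to a cell for the
forms of the first kind together with all differences $a_i-a_{i'}$. The
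numbers $a_i(x)$ then have a fixed order. They divide the $j$-axis into points
and open intervals, on each of which $f$ is given by a quasi-polynomial
$q(x,j)$. The unbounded intervals contribute nothing, since a
quasi-polynomial in $j$ that vanishes on a half line is zero.

Each remaining piece contributes
\[ \sum_{b(x)<j\le b'(x)}q(x,j)=Q(x,b'(x))-Q(x,b(x)). \]
Here $b$ and $b'$ have the form $\lfloor a_i\rfloor$ or
$\lceil a_i\rceil-1$, and $Q$ is a quasi-polynomial with
$Q(x,j)-Q(x,j-1)=q(x,j)$. Such a $Q$ exists because the difference operator
is surjective on $\zeta^j\,\C[j]$ for every root of unity $\zeta$. Finally,
$b$ and $b'$ are affine-linear on the cosets of a sublattice of finite index,
so the contribution is a quasi-polynomial in $x$.
\end{proof}

\subsection{A criterion for quasi-polynomiality.}
\begin{lemma}\label{lem:rigid}
If $f\in\calM_{m,d}$ is locally piecewise quasi-polynomial, then it is
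quasi-polynomial on $\Gamma\times\N$.
\end{lemma}

\begin{proof}
The function $f$ agrees with a quasi-polynomial $q$ on some nonempty open
cone in the half space $\ell>0$. After replacing $m$ and $d$ by multiples, we
have $f-q\in\calM_{m,d}$. For large $\ell$, the slice of the cone at height
$\ell$ contains a $d\times\cdots\times d$ grid from every coset of $m\Gamma$.
Hence $(f-q)(\cdot,\ell)=0$ for all large $\ell$.

Now let $(\lambda,\ell)\in\Gamma\times\N$ be arbitrary. Its positive
multiples lie in a single region $|\lambda|\le\rho\ell$ and in a single cell.
So $N\mapsto(f-q)(N\lambda,N\ell)$ is quasi-polynomial on $\N$. It vanishes
for large $N$, and therefore also for $N=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M.~Beck, \emph{A closer look at lattice points in rational
simplices}, Electron. J. Combin. \textbf{6} (1999), R37;
arXiv:math/0306034.

\bibitem{BV} A.~Boysal and M.~Vergne, \emph{Multiple Bernoulli series, an
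Euler--MacLaurin formula, and wall crossings}, Ann. Inst. Fourier
\textbf{62} (2012), 821--858; arXiv:1008.0263.

\bibitem{DM} W.~Dahmen and C.~A.~Micchelli, \emph{The number of solutions to
linear Diophantine equations and multivariate splines}, Trans. Amer. Math.
Soc. \textbf{308} (1988), 509--532.

\bibitem{DPV} C.~De~Concini, C.~Procesi and M.~Vergne, \emph{Vector partition
functions and generalized Dahmen--Micchelli spaces}, Transform. Groups
\textbf{15} (2010), 751--773; arXiv:0805.2907.

\bibitem{LM} Y.~Loizides and E.~Meinrenken, \emph{The decomposition formula
for Verlinde sums}, Ann. Inst. Fourier \textbf{72} (2022), 1207--1248.
Statement numbers refer to arXiv:1803.06684.

\bibitem{Pa} P.-E.~Paradan, \emph{Localization of the Riemann--Roch
character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

\bibitem{SW} S.~V.~Sam and K.~M.~Woods, \emph{A finite calculus approach to
Ehrhart polynomials}, Electron. J. Combin. \textbf{17} (2010), R68;
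arXiv:0904.0679.

\bibitem{Sz} A.~Szenes, \emph{Residue theorem for rational trigonometric sums
and Verlinde's formula}, Duke Math. J. \textbf{118} (2003), 189--227;
arXiv:math/0109038.

\bibitem{SV} A.~Szenes and M.~Vergne, \emph{$[Q,R]=0$ and Kostant partition
functions}, Enseign. Math. \textbf{63} (2017), 471--516; arXiv:1006.4149.

\bibitem{Ve} E.~Verlinde, \emph{Fusion rules and modular transformations in
2D conformal field theory}, Nuclear Phys. B \textbf{300} (1988), 360--376.

\end{thebibliography}
\end{document}
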